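\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theoremI}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\N}{\mathsf N}
\newcommand{\G}{\mathsf G}
\newcommand{\R}{\mathsf R}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\GH}{\mathcal{GH}_{\M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\begin{center}
{\Large\bf M\O LLER ISOMORPHISMS FOR ARBITRARY\\[2mm]
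GLOBALLY HYPERBOLIC METRICS AND THE RANGE\\[3mm]
OF PARACAUSAL DEFORMATIONS}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Moretti, Murro and Volpe constructed M\o ller operators, and $*$-isomorphisms of off-shell CCR algebras that preserve Hadamard states, for paracausally related globally hyperbolic metrics. We prove that such operators and isomorphisms exist for every pair of globally hyperbolic metrics on a manifold, even when the Cauchy hypersurfaces are not diffeomorphic. We also study how restrictive the paracausal hypothesis is. In spacetime dimension at least three, the paracausal class of a metric is determined by one co-oriented Cauchy hypersurface. Metrics with compact Cauchy hypersurfaces are related exactly when these are isotopic, and a metric is related to the Minkowski metric exactly when its Cauchy hypersurfaces are diffeomorphic to Euclidean space. In these cases the number of steps is bounded in terms of the dimension alone.
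\end{abstract}

\tableofcontents

\section{Introduction}

Let $g,g'$ be globally hyperbolic metrics on a manifold $\M$, and let $\N,\N'$ be normally hyperbolic operators for them, acting on one vector bundle $\E$. A \emph{M\o ller operator} is an automorphism of the space of sections of $\E$ which turns the field equation and the causal propagator of $\N$ into those of $\N'$. It induces an isomorphism of the algebras of quantum fields, and one wants this isomorphism to respect Hadamard states.

After results for a change of potential \cite{DD} and for metrics with a common foliation \cite{MV}, Moretti, Murro and Volpe \cite{MMV} solved this problem for \emph{paracausally related} metrics; see \cite{Proca} for the Proca field. The relation, written $g\simeq g'$, means that there are globally hyperbolic metrics $g=g_0,\dots,g_m=g'$ such that, at each of the $m$ steps, the future cones of one metric are everywhere contained in those of the other. It holds if $g$ and $g'$ share a Cauchy temporal function \cite{MMV,San}. Its classification was left open in \cite[Section 6]{MMV}. On-shell theories can also be compared by the deformation method of Fulling, Narcowich and Wald \cite{FNW}, which applies precisely when the Cauchy hypersurfaces are diffeomorphic \cite{Mu,FV}.

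Our main result is that the M\o ller isomorphism theorems of \cite{MMV} hold with no hypothesis relating $g$ and $g'$. We begin with a geometric result that describes what the hypothesis excluded. Cauchy hypersurfaces are taken smooth, spacelike and co-oriented towards the future.

\begin{theoremI}\label{T1}
Let $\dim\M=n+1\ge3$, and let $g,g'$ be globally hyperbolic metrics on $\M$ with Cauchy hypersurfaces $\Sigma,\Sigma'$.
\begin{itemize}
\item[(1)] If a compactly supported diffeomorphism of $\M$, for instance the identity, maps $\Sigma'$ onto $\Sigma$ and respects the co-orientations, then $g\simeq g'$.
\item[(2)] If $\Sigma$ is compact, then $g\simeq g'$ if and only if $\Sigma$ and $\Sigma'$ are isotopic as co-oriented hypersurfaces.
\item[(3)] If $\Sigma$ is diffeomorphic to $\RR^n$, then $g\simeq g'$ if and only if $\Sigma'$ is diffeomorphic to $\RR^n$.
\end{itemize}
Whenever $g\simeq g'$ in one of these cases, $10^{n+3}$ steps suffice.
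\end{theoremI}

All three assertions fail for $n=1$. The difficulty is that the chain must be finite, while the relative position of the two metrics may become arbitrarily complicated at infinity. We therefore need bounds on compact regions that do not depend on the metrics. They come from the fact that, for $n\geq2$, any finite system of arcs can be made monotone in time by two changes of the time function.

There are unrelated metrics even on $\RR^4$, and on $\RR^2\times S^2$ a metric need not be related to its pull-back by a diffeomorphism isotopic to the identity (Examples \ref{ex}). The next two theorems cover all such pairs. They are Theorems 2 and 3 of \cite{MMV} with the assumption $g\simeq g'$ deleted.

\begin{theoremI}\label{T2}
Let $\E$ be a $\KK$-vector bundle over $\M$ with a non-degenerate symmetric or Hermitian fiber metric. Let $g,g'$ be any globally hyperbolic metrics on $\M$, and let $\N,\N'$ be formally selfadjoint normally hyperbolic operators for them, with causal propagators $\G,\G'$. There is a topological isomorphism $\R:\Gamma(\E)\to\Gamma(\E)$ with the following properties.
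\begin{itemize}
\item[(1)] $\R$ maps $\Sol_{sc,c}(\N)$ onto $\Sol_{sc,c}(\N')$, and it maps $\Ker_{sc}(\N)$ onto $\Ker_{sc}(\N')$ preserving the symplectic forms.
\item[(2)] The adjoint $\R^\dagger$ exists and $\R\G\R^\dagger=\G'$.
\item[(3)] $c\,\N'\R=\N$, where $\vol_{g'}=c\,\vol_g$.
\item[(4)] $\R^\dagger\N'=\N$ on $\Gamma_c(\E)$.
\item[(5)] $\R^\dagger$ is a topological automorphism of $\Gamma_c(\E)$, with inverse $(\R^{-1})^\dagger$.
\end{itemize}
\end{theoremI}

\begin{theoremI}\label{T3}
For $\KK=\RR$, the operator $\R$ can be chosen so that the following hold as well.
\begin{itemize}
\item[(1)] The assignment $\Phi'(f)\mapsto\Phi(\R^\dagger f)$ defines a $*$-isomorphism $\mathcal R:\mathcal A'\to\mathcal A$ of the CCR algebras, both off-shell and on-shell.
\item[(2)] A bidistribution $\nu$ is of Hadamard type for $g$ and satisfies $\nu-\nu^{T}=i\G$ mod $C^\infty$ if and only if $\nu'=\nu\circ(\R^\dagger\otimes\R^\dagger)$ has these properties for $g'$ and $\G'$. Both are then bisolutions mod $C^\infty$.
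\item[(3)] A state $\omega$ on $\mathcal A$ is Hadamard, respectively quasifree, if and only if $\omega\circ\mathcal R$ is.
\end{itemize}
\end{theoremI}

To prove them we deform each theory to an ultrastatic one along its own foliation. There, a symplectic change of Cauchy data with finite propagation turns the singular part of the ground state into the $L^2$ product. It remains to find an $L^2$-isometry between the two Cauchy hypersurfaces that preserves smoothness and compactness of supports, and this can be done without a diffeomorphism. The isometry is neither local nor canonical, so Theorem \ref{T1} keeps its interest: it says when the construction of \cite{MMV}, which uses only Green operators, is available.

Section \ref{S2} proves Theorem \ref{T1} and is independent of the rest. Section \ref{S3} prepares the Cauchy data. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}, and Section \ref{S6} lists what remains open.

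\subsection*{General notation and conventions}
\begin{itemize}
\item[-] $\M$ is connected, of dimension $n+1\ge2$, and $\KK\in\{\RR,\mathbb C\}$. Maps and sections are smooth. Composition is written as juxtaposition.
\item[-] $\GH$ is the set of time-oriented globally hyperbolic metrics on $\M$, of signature $(-,+,\dots,+)$. By \cite{BS}, every Cauchy hypersurface $\Sigma$ of $g\in\GH$ is the zero set of a Cauchy temporal function $t$ onto $\RR$, and $\M\cong\RR\times\Sigma$ with $g=-\beta^2dt^2+h_t$.
\item[-] $\Gamma$, $\Gamma_c$ and $\Gamma_{sc}$ denote all, compactly supported and spatially compact sections. We put $\Ker(\N)=\{u\in\Gamma(\E):\N u=0\}$, $\Ker_{sc}(\N)=\Ker(\N)\cap\Gamma_{sc}(\E)$ and $\Sol_{sc,c}(\N)=\{u\in\Gamma_{sc}(\E):\N u\in\Gamma_c(\E)\}$.
\item[-] $(f,u)_g=\int_\M\langle f|u\rangle\vol_g$. The adjoint $\R^\dagger:\Gamma_c(\E)\to\Gamma_c(\E)$, denoted $\R^{\dagger_{gg'}}$ in \cite{MMV}, is defined by $(f,\R u)_{g'}=(\R^\dagger f,u)_g$ for all $u\in\Gamma(\E)$. For $\R^{-1}$ the metrics are exchanged.
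\end{itemize}

\section{Paracausal deformations and Cauchy hypersurfaces}\label{S2}

\subsection{Clocks and the paracausal relation}

We first remove the metrics from the problem.

\begin{definition}
A vector field $X$ is \textbf{adapted} to a function $t:\M\to\RR$ if $dt(X)>0$ and $t$ maps every maximal integral curve of $X$ onto $\RR$. A \textbf{clock} is a function that has an adapted field. Two clocks are \textbf{adjacent} if they have a common adapted field. We write $d$ for the resulting graph distance, which may be infinite.
\end{definition}

Every future-directed timelike field is adapted to every Cauchy temporal function. If $X$ is adapted to $t$, the flow of $X/dt(X)$ identifies $\M$ with $\RR\times\Sigma$, where $\Sigma=t^{-1}(0)$. An \emph{exhaustion by cylinders} of this product is a sequence of compact sets $C_k=[-a_k,a_k]\times K_k$, $k\geq1$, with $C_k\subset\inte C_{k+1}$ and union $\M$. Its \emph{shells} are the open sets $O_k=\inte C_{k+1}\setminus C_k$, $k\geq 0$, where $C_0=\emptyset$.

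For diffeomorphisms $\varphi,\psi$ of $\M$ we have
\begin{equation}\label{sub}
d(t\varphi,t'\varphi)=d(t,t'),\qquad\text{hence}\qquad d(t,t\varphi\psi)\le d(t,t\varphi)+d(t,t\psi).
\end{equation}

We use one fact from \cite[Section 2.3.2]{MMV}: if the open future cones of two metrics in $\GH$ intersect at every point, then some metric in $\GH$ has its future cones inside both. Such metrics are thus related in two steps.

\begin{lemma}\label{clock}
Let $t,t'$ be Cauchy temporal functions of $g,g'\in\GH$. Then $g\simeq g'$ if and only if $d(t,t')<\infty$. In this case $4d(t,t')+6$ steps suffice.
\end{lemma}

\begin{proof}
Metrics with nested future cones have a common future-directed timelike field, so their Cauchy temporal functions are adjacent. This proves one implication.

For the other, let $X,X'$ be adapted to one clock $t$, with $dt(X)=dt(X')=1$. Choose exhaustions by cylinders $C_k$ and $C_k'$ for the two product structures, with $C_k\subset\inte C'_k$ and $C_k'\subset\inte C_{k+1}$. Choose $X''$ with $dt(X'')=1$, equal to $X$ near every $\partial C_k$ and to $X'$ near every $\partial C_k'$.

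We claim that $X$ and $X''$ are future-directed timelike for some metric in $\GH$. Work in the product structure of $X$. Take $\rho_k\in C_c^\infty(\Sigma)$ equal to $1$ on $K_k$, such that the sets $Z_k=[-a_k,a_k]\times\supp d\rho_k$ form a locally finite family in the interior of $\{X''=X\}$. There is a positive definite fiber metric $h$ on $\ker dt$ with $|X''-X|_h<1$ everywhere and $|d\rho_k|_h<1/(2a_k)$ on $Z_k$. Both fields are timelike for $-dt^2+h$. Along a causal curve that meets $C_k$, the function $\rho_k$ stays positive while $|t|\le a_k$. So this part of the curve stays in a compact set, where it has bounded speed with respect to $t$. Thus $t$ maps every inextendible causal curve onto $\RR$, which proves the claim. The same holds for $X''$ and $X'$.

Now let $t=t_0,\dots,t_m=t'$ be clocks, with $X_i$ adapted to $t_{i-1}$ and $t_i$. Let $X_0$ and $X_{m+1}$ be future-directed timelike for $g$ and $g'$ respectively. The construction above, applied to each triple $(t_i,X_i,X_{i+1})$, inserts $2m+2$ metrics between $g$ and $g'$, and consecutive metrics have intersecting future cones. This gives $2(2m+3)$ steps.
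\end{proof}

There is a local version of $d$. Let $O\subset\M$ be open. We write $d_O(f,f')\le m$ if there are functions $f=f^0,\dots,f^m=f'$ on $\M$, all equal outside a compact subset of $O$, such that no convex combination of two consecutive ones has a critical point. For diffeomorphisms with compact support in $O$, \eqref{sub} also holds for $d_O$.

\begin{lemma}\label{glue}
Let $t$ be a clock and let $O_k$ be the shells of an exhaustion by cylinders. If $d_{O_k}(t,f_k)\le m$ for all $k$, then $f=t+\sum_k(f_k-t)$ is a clock and $d(t,f)\le m$.
\end{lemma}

\begin{proof}
Running the chains in all shells at once gives functions $t=f^0,\dots,f^m=f$ which equal $t$ near every $\partial C_k$. At each point the segment from $df^j$ to $df^{j+1}$ misses $0$. A partition of unity therefore gives a field $X$ with $df^j(X)>0$ and $df^{j+1}(X)>0$, equal to $\partial_t$ near every $\partial C_k$. Since $df^j(X)$ has a positive minimum on $C_k$, an integral curve through an interior point of $C_k$ reaches $\partial C_k$ in both directions. It is vertical near $\partial C_k$, so it arrives at the top and at the bottom, where $f^j=f^{j+1}=\pm a_k$. Hence $X$ is adapted to both functions.
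\end{proof}

\subsection{Straightening of arcs}

From now until the examples, $n\ge2$ and $\M=\RR\times\Sigma$, with projections $t$ and $x$.

\begin{definition}
An open set $O\subset\M$ is \textbf{flexible} if, for every embedding $\gamma:J\to O$ of a finite union $J\subset\RR$ of disjoint compact intervals, there is a function $f$ with $d_O(t,f)\le3$ and $(f\gamma)'>0$.
\end{definition}

\begin{lemma}\label{arcs}
Let $O_k$ be the shells of an exhaustion by cylinders.
\begin{itemize}
\item[(1)] The sets $O_k\cap\{t>0\}$ are flexible.
\item[(2)] If $\Sigma=\RR^n$ and the $K_k$ are closed round balls, then the $O_k$ are flexible.
\end{itemize}
\end{lemma}

\begin{proof}
Call a diffeomorphism with compact support in $O$ \emph{horizontal} if it preserves $t$, and \emph{vertical} if it preserves $x$. Then $d_O(t,t\Psi)=0$ for horizontal $\Psi$ and $d_O(t,t\Psi)\le1$ for vertical $\Psi$. An isotopy of $\gamma$ in $O$ that keeps $t\gamma$ fixed is induced by horizontal diffeomorphisms, because its velocity extends to a compactly supported horizontal field. Likewise, an isotopy that keeps $x\gamma$ fixed is induced by vertical diffeomorphisms.

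We first treat a product $O=I\times U$, with $I$ an open interval, and obtain the better bound $2$. By \eqref{sub} it suffices to reach $(t\gamma)'>0$ by horizontal isotopies and two vertical ones. We measure heights by an increasing identification of $I$ with $\RR$, and we assume $J\subset(0,\infty)$.

After a small horizontal isotopy, $\xi=x\gamma$ is an immersion whose only self-intersections are finitely many double points, at interior parameters. This is where $n\ge2$ is used. Call $u<u'$ a \emph{pair} if $\xi(u)=\xi(u')$. Choose a smooth $a:J\to\RR$ such that
\[
|a(v)|\le v\quad\text{for all }v,\qquad a(u')=\pm u'\quad\text{for each pair }u<u',
\]
where the sign is that of $t\gamma(u')-t\gamma(u)$. Then $a(u')-a(u)$ has this sign as well. Linear interpolation of the heights is therefore a vertical isotopy from $\gamma$ to $(a,\xi)$.

Next we retract the projection along itself. Let $u_1<\dots<u_m$ be the members of all pairs, and let $\eta>0$ be small. We deform the identity of $J$ through increasing embeddings $r:J\to J$ in $m$ stages. At stage $i$ we alter $r$ only on the component $[\alpha,\alpha']$ containing $u_i$. There we interpolate linearly to an embedding that sends $\alpha$ to $u_i+\eta$ and is the identity on $[u_i+2\eta,\alpha']$. Throughout this stage the image of $r$ misses $u_1,\dots,u_{i-1}$, and $r$ fixes $u_{i+1},\dots,u_m$. So if $r(v)<r(v')$ is a pair, then $r(v')=v'$, and
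\[
|a(v)|\le v<v'=|a(v')|.
\]
Hence the curves $(a,\xi r)$ are embedded and form a horizontal isotopy. At its end $\xi r$ is an embedding, and a second vertical isotopy replaces $a(v)$ by $v$. This settles the product case, which includes $k=0$ in (1) and (2).

Let $k\geq1$. It now suffices to move $\gamma$ into a product contained in the given set $O$, by one vertical or horizontal diffeomorphism. In (1), use the flow of $\rho\,\partial_t$, where $0\le\rho\in C_c^\infty(O)$ is positive on the vertical segments that lead from $\gamma(J)$ up to height $(a_k+a_{k+1})/2$. It eventually moves $\gamma$ into $(a_k,a_{k+1})\times\inte K_{k+1}$.

In (2), choose $x_0\in\inte K_k$ outside the null set $x\gamma(J)$. The points of $\gamma$ over $K_k$ have $|t|>a_k$, so they can move horizontally away from $x_0$, inside $O$, until they leave $\RR\times K_k$. By convexity no point enters $\RR\times K_k$ in this way. For a suitable $0\le\rho\in C_c^\infty(O)$, the flow of the horizontal field $\rho\cdot(x-x_0)$ thus moves $\gamma$ into $(-a_{k+1},a_{k+1})\times(\inte K_{k+1}\setminus K_k)$.
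\end{proof}

\subsection{A uniform bound for slides}

\begin{definition}
Let $e:\RR\times Y\to\M$ be an open embedding. A \textbf{slide} along $e$ is a diffeomorphism $T$ of $\M$, with support in the image of $e$, such that $Te(s,y)=e(\tau(s,y),y)$ with $\partial_s\tau>0$.
\end{definition}

The embedding $e$ need not be related to $t$ in any way, and the following bound does not depend on it.

\begin{proposition}\label{slide}
If a slide $T$ has compact support in a flexible set $O$, then $d_O(t,tT)\le9\cdot10^n$.
\end{proposition}

\begin{proof}
Identify $\RR\times Y$ with its image and fix a Riemannian metric on $Y$. Choose $\kappa:\RR\times Y\to[0,1]$ with compact support in $O$, equal to $1$ near $\supp T$. Let $L$ be the projection of $\supp T$ to $Y$. For small $\epsilon>0$, take a maximal $\epsilon$-separated set $\{y_i\}\subset L$. The balls $B_\epsilon(y_i)$ cover $L$. Comparing the volumes of balls of radii $\epsilon/2$ and $9\epsilon/2$ shows that at most $10^n$ of the points lie within distance $4\epsilon$ of any given one, itself included. So we can color them with $10^n$ colors in such a way that the closed $2\epsilon$-balls of each color are disjoint.

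Take functions $\rho_j\ge0$, supported in the $\epsilon$-balls of color $j$, whose sum is at most $1$ and equals $1$ on $L$. Put
\[
T^{(j)}(s,y)=\bigl(s+(\rho_1+\dots+\rho_j)(y)\,(\tau(s,y)-s),\,y\bigr),\qquad T_j=T^{(j)}(T^{(j-1)})^{-1}.
\]
Then $T$ is the product of the slides $T_j$, and $\supp T_j\subset\supp T\cap(\RR\times\supp\rho_j)$. By \eqref{sub} it suffices to prove $d_O(t,tT_j)\le9$. From now on $i$ runs over the points of color $j$.

Put $\kappa_i(s)=\kappa(s,y_i)$. For small $\epsilon$ we have $\supp\kappa_i\times\overline B_{2\epsilon}(y_i)\subset O$, and there are finite unions $J_i$ of disjoint compact intervals such that $\kappa_i=1$ near $J_i$ and
\[
\supp T_j\subset\bigcup_iJ_i\times\overline B_\epsilon(y_i).
\]

\emph{Contracting the tubes costs one step.} Let $r$ be an increasing diffeomorphism of $[0,2\epsilon]$, linear near $0$ and equal to the identity near $2\epsilon$. In normal coordinates about $y_i$, put $b(y)=r(|y|)y/|y|$ and
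\[
\Theta(s,y)=\bigl(s,\,y+\kappa_i(s)(b(y)-y)\bigr).
\]
This defines a diffeomorphism $\Theta$ with compact support in $O$. We claim that, for small $\epsilon$,
\begin{equation}\label{contr}
d_O(t,t\Theta)\le1\qquad\text{for every choice of }r.
\end{equation}
In the coordinates $(s,y)$, write $v=(v_0,\bar v)$ and $v'=(v_0',\bar v')$ for $dt$ at a point $p\in\supp\Theta$ and at $\Theta p$. By compactness $|v|\ge2\eta>0$ and $v'=v+O(\epsilon)$, with constants independent of $p$, $i$, $\epsilon$ and $r$. With the same uniformity,
\[
d(t\Theta)_p=(v_0+O(\epsilon),\,D\bar v'),\qquad D=(1-\kappa_i)\,\mathrm{Id}+\kappa_i\,db_y .
\]
The matrix $D$ is symmetric and positive definite. If $|v_0|\ge\eta$, the first components of $dt_p$ and $d(t\Theta)_p$ have the same sign. Otherwise $|\bar v|\ge\eta$, and both covectors are positive on the vector $(0,\bar v')$. In either case no convex combination of them vanishes, and \eqref{contr} follows.

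\emph{Straightening the tubes.} Fix such an $\epsilon$. Flexibility gives $f$ with $d_O(t,f)\le3$ and $\partial_sf>0$ on the arcs $J_i\times\{y_i\}$. Then $\partial_sf>0$ on the sets $J_i\times\overline B_\delta(y_i)$ for some $\delta>0$. Choose $r$ with $r(\epsilon)\le\delta$ and put $\tilde f=f\Theta$. We have
\[
d_O(t,\tilde f)\le d_O(t,t\Theta)+d_O(t\Theta,f\Theta)\le4 .
\]
Moreover $\partial_s\tilde f>0$ on the $T_j$-invariant set $\supp T_j$. Hence $\partial_s(\tilde fT_j)>0$ there too, and $d_O(\tilde f,\tilde fT_j)\le1$. The chain $t,\ \tilde f,\ \tilde fT_j,\ tT_j$ gives $d_O(t,tT_j)\le4+1+4$.
\end{proof}

To remove the assumption of compact support we use the usual splitting into alternating shells; compare \cite[Section 5]{LM}.

\begin{lemma}\label{noncompact}
Let $T$ be a slide. If $\supp T\subset\{t>0\}$, or if $\Sigma=\RR^n$, then $d(t,tT)\le18\cdot10^n$.
\end{lemma}

\begin{proof}
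Replacing $\tau$ by $(1-u)s+u\tau$, $0\le u\le1$, gives an isotopy of slides from the identity to $T$. Let $Z_u$ be its generating field. Choose an exhaustion by cylinders, over round balls if $\Sigma=\RR^n$, such that every track of the isotopy that meets $C_k$ lies in $\inte C_{k+1}$. Choose a function $\theta$ equal to $1$ near the closure of each $C_{4k+3}\setminus C_{4k+1}$ and to $0$ near each $\partial C_{4k}$.

The flow of $\theta Z_u$ preserves the compact sets $C_{4k}$, so it has a time-one map $T'$. This map is the identity near each $\partial C_{4k}$ and equals $T$ near each $\partial C_{4k+2}$. Thus $T=T'T''$, where each factor is a slide, is supported in $\supp T$, and is the identity near the boundaries of some exhaustion by cylinders. A slide cannot move a point across a fixed point on its line. So each factor restricts to a compactly supported slide in every shell of its exhaustion. Lemma \ref{arcs}, Proposition \ref{slide} and Lemma \ref{glue} bound $d(t,tT')$ and $d(t,tT'')$ by $9\cdot10^n$.
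\end{proof}

The next lemma is a form of the infinite repetition trick for writing a transformation as a commutator \cite{An,BIP}.

\begin{lemma}\label{comm}
Let $\RR\times Y$ be embedded as an open subset of $\M$, with $\{s\ge1\}$ closed in $\M$. Every diffeomorphism $\varphi$ supported in $\{s\ge2\}$ is a product of two slides supported in $\{s\ge1\}$.
\end{lemma}

\begin{proof}
Exhaust $Y$ by compact sets $Y_k\subset\inte Y_{k+1}$. Put $L_k=[2,2+k]\times Y_k$ and $D_k=\{s\le2\}\cup L_k$. Let $m_k\ge2$ be an upper bound for $s$ on $L_{k+1}\cup\varphi^{-1}(L_{k+1})$. Every compact subset of $\RR\times Y$ lies in all but finitely many $D_k$. Hence, for a sufficiently large function $\mu\ge0$ supported in $\{s\ge1\}$, the function $\tau(s,y)=s+\int_{-\infty}^s\mu(s',y)\,ds'$ satisfies $\tau>m_k$ outside $D_k$ for every $k$. Let $T$ be the corresponding slide.

Both $T^{-1}$ and $(\varphi T)^{-1}$ map $D_{k+1}$ into $D_k$, and they coincide on $D_0=\{s\le2\}$. The sequences $(\varphi T)^kT^{-k}$ and $T^k(\varphi T)^{-k}$ are therefore eventually constant on each compact set. Their limits are mutually inverse diffeomorphisms $\psi$ and $\psi^{-1}$, supported in $\{s\geq2\}$, and $\varphi T\psi=\psi T$. So $\varphi=(\psi T\psi^{-1})T^{-1}$. The first factor is a slide along the given embedding followed by $\psi$.
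\end{proof}

\subsection{Characterization of the paracausal relation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t,t'$ be Cauchy temporal functions of $g,g'$ with zero sets $\Sigma,\Sigma'$. If two clocks are adjacent, the zero set of one is a graph over the zero set of the other, in the product structure of the common field, and this field induces both co-orientations. With Lemma \ref{clock}, this proves the necessity of the conditions in (2) and (3).

For sufficiency write $\M=\RR\times\Sigma$ by means of $t$. Lemmas \ref{noncompact} and \ref{comm} give
\begin{equation}\label{half}
d(t,t\varphi)\le36\cdot10^n
\end{equation}
in two cases. The first is that $\varphi$ is supported in a half-space $\{t\ge a\}$ or $\{t\le a\}$; replacing $t$ by $\pm t+\mathrm{const}$ reduces this to $\{t\ge2\}$. The second is that $\M=\RR\times\RR^n$ and $\varphi$ is the identity on the ball $B$ of radius $\exp 2$ about the origin; here we use the embedding $(s,y)\mapsto\exp(s)\,y$ of $\RR\times S^n$. We shall write $t'=t\varphi_1\varphi_2$ with each factor of one of these kinds. By \eqref{sub} and Lemma \ref{clock}, this gives $g\simeq g'$ in at most $288\cdot10^n+6\le10^{n+3}$ steps.

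(1) Let $\zeta$ be the given diffeomorphism. The clock $t'\zeta^{-1}$ has the same zero set and the same sign as $t$. Comparing product structures for the two clocks gives a diffeomorphism $\varphi$ with $t'=t\varphi\zeta$, which fixes $\Sigma$ pointwise and preserves its sides.

As in the uniqueness theorem for tubular neighborhoods, some diffeomorphism $\chi$ supported in $\{|t|\le1\}$ equals $\varphi$ near $\Sigma$. Indeed, conjugating $\varphi$ by $(t,x)\mapsto(ut,x)$ and letting $u\to0$ joins $\varphi$ to a map $(t,x)\mapsto(a(x)t,x)$ with $a>0$, and hence to the identity. The generator of this isotopy vanishes on $\Sigma$. Cut it off outside a small neighborhood of $\Sigma$ on which it is bounded for a complete Riemannian metric, and integrate to get $\chi$.

Now $\chi^{-1}\varphi$ is a product of two diffeomorphisms supported on the two sides of $\Sigma$. So $\varphi=\varphi_+\varphi_-$ with $\supp\varphi_+\subset\{t\ge-1\}$ and $\supp\varphi_-\subset\{t\le0\}$. Take $\varphi_1=\varphi_+$ and $\varphi_2=\varphi_-\zeta$.

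(2) This follows from (1) and the isotopy extension theorem.

(3) Identify $\Sigma$ with $\RR^n$. Since $\Sigma'\cong\RR^n$, we have $t'=t\varphi$ for a diffeomorphism $\varphi$ of $\RR^{n+1}$. After composing with a spatial reflection, we may assume that $\varphi$ preserves orientation. By the disc theorem \cite[Chapter 8]{Hi} there is a compactly supported $\varphi_2$ with $\varphi_2^{-1}=\varphi^{-1}$ on $B$. Take $\varphi_1=\varphi\varphi_2^{-1}$.
\end{proof}

\begin{examples}\label{ex}
(1) \emph{Theorem \ref{T1} fails for $n=1$.} Let $g=-dt^2+dx^2$ on $\RR^2$ or on $\RR\times S^1$. Take a locally finite sequence of disjoint closed discs in $\{t>1\}$. Let $\varphi$ be the identity outside them. On the $k$-th disc let it rotate the concentric circles, by an angle that goes from $2\pi k$ near the center to $0$ near the boundary. Then $g$ and $\varphi_*g$ share the co-oriented Cauchy hypersurface $\{t=0\}$.

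Suppose that they were related in $m$ steps. Choose a future-directed timelike field for each metric of the chain, beginning with $\partial_t$ and ending with $\varphi_*\partial_t$. Consecutive fields never point in opposite directions. So the angle from $\partial_t$ to $\varphi_*\partial_t$ has a continuous branch bounded by $m\pi$. But this angle changes by $2\pi k$ along a radius of the $k$-th disc, a contradiction.

(2) \emph{Compactness is needed in Theorem \ref{T1}(2).} Let $\M=\RR^2\times F$, with $F$ a closed connected manifold, and let $g=-dt^2+dx^2+h_F$. Put $z=x+it$. Let $\varphi$ act by $z\mapsto e^{i\alpha(|z|)}z$, where $\alpha$ vanishes near $0$ and tends to infinity. Then $\varphi$ is isotopic to the identity, but $g\not\simeq\varphi^*g$.

Otherwise there are clocks $t=t_0,\dots,t_m=t\varphi$ and fields $X_j$ adapted to $t_{j-1}$ and $t_j$. Put $X_{m+1}=\varphi^*\partial_t$ and $x_0=x$. Let $x_{j+1}$ be the $X_{j+1}$-invariant function that equals $x_j$ on $\{t_j=0\}$. Consider the proper maps
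\[
x_0+it_0,\quad x_1+it_0,\quad x_1+it_1,\quad\dots,\quad x_{m+1}+it_m,\quad\pm x\varphi+it_m .
\]
The last sign is chosen so that $x_{m+1}$ and $\pm x\varphi$ have the same sign near the two ends of $\{t_m=0\}$. Consecutive maps share their real or their imaginary part. Where this shared part vanishes, the other parts have the same sign outside a compact set. So, for large $|z|$, the quotient of consecutive maps avoids $(-\infty,0]$, and the quotient of the last by the first has a bounded continuous argument. But this quotient is $e^{i\alpha}$ or $-e^{-i\alpha}\bar z/z$, and neither has one.

(3) \emph{Non-diffeomorphic Cauchy hypersurfaces.} The Whitehead manifold $Wh$ is not homeomorphic to $\RR^3$, but $\RR\times Wh$ is diffeomorphic to $\RR^4$; see \cite{NC,CN}. This gives a globally hyperbolic ultrastatic metric on $\RR^4$ that is not paracausally related to the Minkowski metric. The deformation method of \cite{FNW} does not apply to this pair either.
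\end{examples}

\section{Normally hyperbolic operators and their Cauchy data}\label{S3}

\subsection{Green operators and the symplectic form}

From here on $n\ge1$. Let $\N$ be formally selfadjoint and normally hyperbolic for $g\in\GH$. A \emph{step function} is a function $\chi$ of a Cauchy temporal function $t$ which equals $0$ for $t\le t_0$ and $1$ for $t\ge t_1$. We use the following standard facts \cite{BGP,Ba}.

The Green operators $\G^\pm$ invert $\N$ on sections with past, respectively future, compact support. They satisfy $\supp\G^\pm u\subset J_\pm(\supp u)$ and $(f,\G^\pm u)_g=(\G^\mp f,u)_g$ for $f\in\Gamma_c(\E)$. The operators $\G^+\chi$ and $\G^-(1-\chi)$ are continuous on $\Gamma(\E)$. The propagator $\G=\G^+-\G^-$ maps $\Gamma_c(\E)$ onto $\Ker_{sc}(\N)$ with kernel $\N\Gamma_c(\E)$, and $u=\G\N(\chi u)$ for $u\in\Ker_{sc}(\N)$. Taking Cauchy data is a topological isomorphism $\Ker(\N)\to\Gamma(\E|_\Sigma)^2$, under which $\Ker_{sc}(\N)$ corresponds to $\Gamma_c(\E|_\Sigma)^2$.

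The symplectic form extends to a pairing $\sigma$ of $\Ker_{sc}(\N)$ with $\Ker(\N)$, given by
\begin{equation}\label{sigma}
\sigma(\G f,v)=(f,v)_g,\qquad\text{equivalently}\qquad\sigma(u,v)=(\N(\chi u),v)_g .
\end{equation}

\subsection{A normal form in the ultrastatic case}\label{ultra}

Split $\M=\RR\times\Sigma$ by a Cauchy temporal function of $g$, and put $\F=\E|_\Sigma$. Parallel transport for a metric connection identifies $\E$ isometrically with the pull-back of $\F$. Choose an orthogonal splitting $\F=\F_+\oplus\F_-$ into a positive and a negative definite subbundle, a metric connection $\nabla$ on each summand, and a complete Riemannian metric $h$ on $\Sigma$.

Let $(\cdot,\cdot)_\Sigma$ be the integral of the fiber metric against $\vol_h$. Reversing its sign on $\F_-$ gives a Hilbert space $L^2(\F)$, in which $A=\nabla^*\nabla+1$ is essentially selfadjoint on $\Gamma_c(\F)$ \cite{Ch}. Put $\Omega=A^{1/2}\geq1$. Real functions of $\Omega$ preserve the splitting, so they are symmetric for $(\cdot,\cdot)_\Sigma$ too. We call
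\[
g_0=-dt^2+h,\qquad\N_0=\partial_t^2+A
\]
an \emph{ultrastatic model} of $(g,\N)$. In terms of the data $(q,p)=(u,\partial_tu)|_{t=0}$, integration by parts turns its pairing into
\begin{equation}\label{sigma0}
\sigma_0\bigl((q,p),(\tilde q,\tilde p)\bigr)=(p,\tilde q)_\Sigma-(q,\tilde p)_\Sigma .
\end{equation}

We would like to use the variables $(\Omega^{1/2}q,\Omega^{-1/2}p)$, but this change does not preserve compact supports. We combine the finite propagation calculus of \cite{CGT} with Whitehead's factorization of a diagonal matrix into triangular ones.

\begin{lemma}\label{normal}
There is a real $2\times2$ matrix function $w(\lambda)$ with the following properties.
\begin{itemize}
\item[(1)] $w(\lambda)-\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$ is continuous and rapidly decreasing on $[1,\infty)$.
\item[(2)] $W=w(\Omega)$ maps $\Gamma_c(\F)^2$ onto itself, extends to a topological automorphism of $\Gamma(\F)^2$, and preserves \eqref{sigma0}.
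\end{itemize}
\end{lemma}

\begin{proof}
Take real even smooth functions equal to $|\lambda|^{\pm1/2}$ for $|\lambda|\ge1$. They are symbols, so their Fourier transforms agree with Schwartz functions outside any neighborhood of $0$. Multiply these transforms by an even cutoff supported in $[-1,1]$ and equal to $1$ near $0$. We obtain real even functions $b_\pm$ with $\supp\hat b_\pm\subset[-1,1]$, such that $b_\pm-\lambda^{\pm1/2}$ decreases rapidly on $[1,\infty)$.

For $q\in\Gamma_c(\F)$, the section $2\pi\,b_\pm(\Omega)q$ is the distribution $\hat b_\pm$ applied in the variable $t$ to $\cos(t\Omega)q$, which is the solution with data $(q,0)$. This formula extends $b_\pm(\Omega)$ continuously to $\Gamma(\F)$, and shows that it enlarges supports by a distance of at most $1$. Since $h$ is complete, $b_\pm(\Omega)$ preserves $\Gamma_c(\F)$ and remains symmetric when only one argument has compact support. Put
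\[
w=\begin{pmatrix}1&b_+\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b_-&1\end{pmatrix}\begin{pmatrix}1&b_+\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}b_+(2-b_+b_-)&b_+b_--1\\1-b_+b_-&b_-\end{pmatrix}.
\]
Each of the four factors has property (2). Property (1) holds because $1-b_+b_-$ decreases rapidly.
\end{proof}

\subsection{Isometries between spaces of sections}

The next lemma uses the folding of Coifman and Meyer \cite{CM}. Related decompositions on manifolds appear in \cite{BDK}, and orthonormal versions of the Valdivia--Vogt sequence space representations on $\RR^n$ appear in \cite{BDN}.

\begin{lemma}\label{iso}
Let $\Sigma,\Sigma'$ be connected Riemannian $n$-manifolds, both compact or both non-compact. Let $\F,\F'$ be $\KK$-vector bundles of positive rank over them, with positive definite fiber metrics. There is a topological isomorphism $U:\Gamma(\F)\to\Gamma(\F')$ which maps $\Gamma_c(\F)$ onto $\Gamma_c(\F')$ and satisfies $(Uq,U\tilde q)_{\Sigma'}=(q,\tilde q)_\Sigma$ for $q\in\Gamma_c(\F)$ and $\tilde q\in\Gamma(\F)$.
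\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the space of rapidly decreasing sequences. If $\Sigma$ is compact, expand in an orthonormal eigenbasis of a connection Laplacian. By elliptic regularity and Weyl's law $\lambda_k\sim Ck^{2/n}$, this is a topological isomorphism $\Gamma(\F)\to\mathfrak s$, and it is isometric for the $\ell^2$ product. Doing the same on $\Sigma'$ settles the compact case.

If $\Sigma$ is not compact, it suffices to construct a topological isomorphism $\Gamma(\F)\to\prod_{j\geq1}\mathfrak s$ that takes $\Gamma_c(\F)$ onto $\bigoplus_j\mathfrak s$ and the $L^2$ pairing to the $\ell^2$ pairing. A change of the Riemannian metric is compensated by multiplying sections by a positive function, so we may choose the metric freely.

Cut $\Sigma$ along a sequence of regular levels $Y_1,Y_2,\dots$ of a proper function $\Sigma\to[0,\infty)$. We obtain non-empty compact $n$-manifolds $\Sigma_j$ with boundary $Y_{j-1}\cup Y_j$, where $Y_0=\emptyset$. Choose disjoint collars $Y_j\times(-2,2)$ with $\Sigma_{j+1}$ on the side $s\ge0$. We arrange that the metric, the bundle and a metric connection are products on them.

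Let $\theta(s)$ equal $\pi/4$ near $0$ and vanish for $s\ge1$. Given $u\in\Gamma(\F)$, define sections $\tilde u$ on the pieces $\Sigma_j$ by $\tilde u=u$ outside the collars and
\[
\begin{pmatrix}\tilde u(y,s)\\ \tilde u(y,-s)\end{pmatrix}
=\begin{pmatrix}\cos\theta(s)&-\sin\theta(s)\\ \sin\theta(s)&\cos\theta(s)\end{pmatrix}
\begin{pmatrix}u(y,s)\\u(y,-s)\end{pmatrix},\qquad s>0 .
\]
This preserves the $L^2$ pairing. Near $Y_j$, the section $\tilde u/\sqrt2$ is the odd part of $u$ on the side $s>0$ and the even part on the side $s<0$. Let $V_j\subset\Gamma(\F|_{\Sigma_j})$ consist of the sections whose normal derivatives of even order vanish on $Y_{j-1}$ and whose normal derivatives of odd order vanish on $Y_j$. These are exactly the sections with smooth odd, respectively even, extensions. So $u\mapsto\tilde u$ is a topological isomorphism $\Gamma(\F)\to\prod_jV_j$, and it takes $\Gamma_c(\F)$ onto $\bigoplus_jV_j$.

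Let $\Delta_j$ be the connection Laplacian on $\Sigma_j$, with Dirichlet conditions on $Y_{j-1}$ and Neumann conditions on $Y_j$. On the collars it is $-\partial_s^2$ plus an operator on the cross-section. Elliptic regularity therefore gives $V_j=\bigcap_m\operatorname{Dom}\Delta_j^m$ as Fr\'echet spaces. By Weyl's law, an orthonormal eigenbasis identifies $V_j$ with $\mathfrak s$, as in the compact case.
\end{proof}

\section{M\o ller maps and operators for arbitrary metrics}\label{S4}

\subsection{From M\o ller maps to M\o ller operators}

Unlike \cite{MMV}, we require M\o ller maps to act on all smooth solutions.

\begin{definition}
A \textbf{M\o ller map} is a topological isomorphism $\Sm:\Ker(\N)\to\Ker(\N')$ which maps $\Ker_{sc}(\N)$ onto $\Ker_{sc}(\N')$ and preserves the pairings \eqref{sigma}.
\end{definition}

Inverses and compositions of M\o ller maps are M\o ller maps.

\begin{proposition}\label{lift}
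Every M\o ller map $\Sm$ extends to a topological isomorphism $\R$ of $\Gamma(\E)$ which has properties (1)--(5) of Theorem \ref{T2} and satisfies
\begin{equation}\label{GR}
\G\R^\dagger=\Sm^{-1}\G'.
\end{equation}
\end{proposition}

\begin{proof}
Choose a step function $\chi$ for $g$. The operator $H=\G^+\chi+\G^-(1-\chi)$ is a continuous right inverse of $\N$ on $\Gamma(\E)$. Hence $\Pi=1-H\N$ is a continuous projection onto $\Ker(\N)$, and $\Pi H=0$. For $f\in\Gamma_c(\E)$, the section $H^*f=\chi\G^-f+(1-\chi)\G^+f$ has compact support, and $(f,Hu)_g=(H^*f,u)_g$. Define $H'$, $\Pi'$ and $H'^*$ in the same way for $(g',\N')$, and put
\[
\R=H'c^{-1}\N+\Sm\Pi .
\]
Then $\R=\Sm$ on $\Ker(\N)$, and we have $c\N'\R=\N$ and $\Pi'\R=\Sm\Pi$. It follows that $Hc\N'+\Sm^{-1}\Pi'$ is a left inverse of $\R$. The two formulas are symmetric, so it is also a right inverse, and everything we prove for $\R$ applies to $\R^{-1}$.

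If $u\in\Sol_{sc,c}(\N)$, then $\Pi u\in\Ker_{sc}(\N)$, and $H'c^{-1}\N u$ is spatially compact for $g'$. Hence $\R u\in\Sol_{sc,c}(\N')$. This proves (1) and (3).

Given $f\in\Gamma_c(\E)$, choose $k\in\Gamma_c(\E)$ with $\G k=\Sm^{-1}\G'f$. For all $u\in\Gamma(\E)$,
\begin{align*}
(f,H'c^{-1}\N u)_{g'}&=(H'^*f,\N u)_g=(\N H'^*f,u)_g,\\
(f,\Sm\Pi u)_{g'}&=\sigma'(\G'f,\Sm\Pi u)=\sigma(\G k,\Pi u)=(k,\Pi u)_g=(k-\N H^*k,u)_g .
\end{align*}
So the adjoint exists, and $\R^\dagger f=k+\N(H'^*f-H^*k)\in\Gamma_c(\E)$. Applying $\G$ gives \eqref{GR}, and hence (2). Property (4) follows from
\[
(\R^\dagger\N'f,u)_g=(f,\N'\R u)_{g'}=(f,\N u)_g=(\N f,u)_g .
\]
Finally, $\R^\dagger$ and $(\R^{-1})^\dagger$ are mutually inverse and have closed graphs, by their defining identities. The closed graph theorem for LF spaces gives (5).
\end{proof}

\subsection{Existence of M\o ller maps}

Suppose that $g$ and $g'$ have a common Cauchy temporal function $t$, and that $(g,\N)$ and $(g',\N')$ coincide on a slab $\{a<t<b\}$. Send a solution of $\N$ to the solution of $\N'$ that agrees with it on the slab. This is a M\o ller map, by the well-posedness of the Cauchy problem and by \eqref{sigma} with the step placed inside the slab. We call such maps \emph{elementary}. The next lemma is the deformation argument of \cite{FNW}; see also \cite{Mu,San}.

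\begin{lemma}\label{deform}
If $(g_0,\N_0)$ is an ultrastatic model of $(g,\N)$, there is a M\o ller map $\Ker(\N_0)\to\Ker(\N)$ which is a composition of two elementary ones.
\end{lemma}

\begin{proof}
Write $g=-\beta^2dt^2+h_t$. Choose $a,b:\RR\to[0,1]$ with $a=1$ for $t\le2$, $a=0$ for $t\ge3$, $b=0$ for $t\le0$, and $b=1$ for $t\ge1$. Choose $\hat\beta>0$ equal to $\beta$ for $t\le0$ and to $1$ for $t\ge3$. The metric
\[
\hat g=\hat\beta^2\bigl(-dt^2+a(t)\beta^{-2}h_t+b(t)h\bigr)
\]
equals $g$ for $t\le0$ and $g_0$ for $t\ge3$. Its causal vectors are $g$-causal for $t\le2$ and $g_0$-causal for $t\ge1$. So $t$ is a Cauchy temporal function for $\hat g$.

Let $\Box$ be the wave operator of $\hat g$ for a metric connection on $\E$. Take $\theta_-$ supported in $\{t<0\}$ and equal to $1$ for $t\le-1$, and $\theta_+$ supported in $\{t>3\}$ and equal to $1$ for $t\ge4$. Then
\[
\hat\N=\Box+\theta_-(\N-\Box)\theta_-+\theta_+(\N_0-\Box)\theta_+
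\]
is formally selfadjoint and normally hyperbolic for $\hat g$. It equals $\N$ for $t<-1$ and $\N_0$ for $t>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take ultrastatic models $(g_0,\N_0)$ and $(g_0',\N_0')$ of the two theories, each in its own splitting. The connected $n$-manifolds $\Sigma$ and $\Sigma'$ are both homotopy equivalent to $\M$. So each of them is compact exactly when $H_n(\M;\mathbb Z/2)\ne0$. The bundles $\F_\pm$ and $\F_\pm'$ have equal ranks, given by the signature of $\E$. Apply Lemma \ref{iso} to the non-zero summands, reversing the sign of the metric on the negative ones. This gives a topological isomorphism $U:\Gamma(\F)\to\Gamma(\F')$ which maps $\Gamma_c(\F)$ onto $\Gamma_c(\F')$ and preserves the pairings.

By Lemma \ref{normal} and \eqref{sigma0}, the map of Cauchy data
\begin{equation}\label{S0}
\Sm_0=W'^{-1}(U\oplus U)W
\end{equation}
defines a M\o ller map $\Ker(\N_0)\to\Ker(\N_0')$. Let $\Sm_1:\Ker(\N_0)\to\Ker(\N)$ and $\Sm_1':\Ker(\N_0')\to\Ker(\N')$ be given by Lemma \ref{deform}. Apply Proposition \ref{lift} to $\Sm=\Sm_1'\Sm_0\Sm_1^{-1}$.
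\end{proof}

\section{M\o ller $*$-isomorphisms and Hadamard states}\label{S5}

\subsection{CCR algebras and the microlocal spectrum condition}

Let $\KK=\RR$. The off-shell CCR algebra $\mathcal A$ is the unital $*$-algebra generated by Hermitian elements $\Phi(f)$, linear in $f\in\Gamma_c(\E)$, subject to $[\Phi(f_1),\Phi(f_2)]=i(f_1,\G f_2)_g$. The on-shell algebra has the further relations $\Phi(\N f)=0$.

For non-zero null covectors, write $(x,k)\sim(y,l)$ if they lie on one orbit of the geodesic flow. Write $k\triangleright0$ if $k$ is positive on future-directed timelike vectors. The kernel of $\G$ has the wave-front set \cite{DH,SV2}
\[
WF(\G)=\Lambda=\{(x,k;y,-l):(x,k)\sim(y,l)\}.
\]
A bidistribution $\nu$ is of \emph{Hadamard type} if $WF(\nu)=\Lambda\cap\{k\triangleright0\}$, and a state is \emph{Hadamard} if its two-point function is such a bidistribution \cite{Ra}. Let $\mathcal H(\N)$ be the set of $\nu$ of Hadamard type with $\nu-\nu^T=i\G$ mod $C^\infty$, where $\nu^T(f_1,f_2)=\nu(f_2,f_1)$. The substitution $\nu\mapsto-\nu^T$ transfers all statements about $\mathcal H(\N)$ to the opposite sign convention for $\triangleright$. We recall a standard observation.

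\begin{lemma}\label{unique}
Suppose that $\nu-\nu^T=i\G$ mod $C^\infty$, and that $k\triangleright0$ and $l\triangleright0$ for all $(x,k;y,-l)\in WF(\nu)$. Then $\nu\in\mathcal H(\N)$. Any two elements of $\mathcal H(\N)$ differ by a smooth kernel.
\end{lemma}

\begin{proof}
The first covector has opposite signs on $WF(\nu)$ and on $WF(\nu^T)$. These sets are therefore disjoint, and their union is $WF(\G)$. This gives the first claim. The difference of two elements of $\mathcal H(\N)$ is symmetric mod $C^\infty$. So its wave-front set lies in both $\{k\triangleright0\}$ and $\{-k\triangleright0\}$, and is empty.
\end{proof}

\subsection{Preservation of the Hadamard condition}

An exact bisolution $\nu$ of $\N$ depends on its arguments only through their images under $\G$. A M\o ller map $\Sm$ therefore transports it:
\[
(\Sm_*\nu)(f_1,f_2)=\nu(k_1,k_2),\qquad\text{where }\G k_j=\Sm^{-1}\G'f_j .
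\]
This operation respects composition. By \eqref{GR} we have $\Sm_*\nu=\nu\circ(\R^\dagger\otimes\R^\dagger)$, so $\Sm_*\nu$ is a bidistribution, and it is an exact bisolution of $\N'$. If $\nu-\nu^T=i\G$, the corresponding identity holds for $\Sm_*\nu$ and $\G'$. Call $\nu\in\mathcal H(\N)$ \emph{exact} if it is an exact bisolution with $\nu-\nu^T=i\G$.

\begin{lemma}\label{elem}
If $\Sm$ is elementary and $\nu\in\mathcal H(\N)$ is exact, then $\Sm_*\nu$ is an exact element of $\mathcal H(\N')$.
\end{lemma}

\begin{proof}
Let $\chi$ be a step function with its step inside the common slab, and put $L=[\N',\chi]\G'$. Then $\G Lf=\Sm^{-1}\G'f$, so $\Sm_*\nu=\nu\circ(L\otimes L)$. The kernel $L(x,y)$ is supported where $x$ lies in the step region and is causally related to $y$, and this set projects properly to the variable $y$. The wave-front set of $L$ lies in that of $\G'$. Neither this set nor $WF(\nu)$ contains a point with a vanishing covector in one slot. We may thus apply the composition theorem \cite[Theorem 8.2.14]{Ho} in each variable. It shows that every point of $WF(\Sm_*\nu)$ arises from a point of $WF(\nu)$ over the slab, by moving both covectors along null geodesics of $g'$. This preserves their time orientations, so Lemma \ref{unique} applies.
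\end{proof}

In an ultrastatic model with propagator $\G_0$, let $(q_j,p_j)$ be the Cauchy data of $\G_0f_j$, and put $(Q_j,P_j)=W(q_j,p_j)$. Define
\begin{equation}\label{nu0}
\nu_0(f_1,f_2)=\tfrac12(Q_1,Q_2)_\Sigma+\tfrac12(P_1,P_2)_\Sigma+\tfrac i2(f_1,\G_0f_2)_{g_0}.
\end{equation}

\begin{lemma}\label{ref}
$\nu_0$ is an exact element of $\mathcal H(\N_0)$.
\end{lemma}

\begin{proof}
Only the wave-front set needs proof. Define $\mu$ by \eqref{nu0} with $\operatorname{diag}(\Omega^{1/2},\Omega^{-1/2})$ in place of $W$. Since
\[
q_j=-\int\Omega^{-1}\sin(t\Omega)f_j(t)\,dt,\qquad p_j=\int\cos(t\Omega)f_j(t)\,dt,
\]
the kernel of $\mu$ is $e^{i(t-t')\Omega}/(2\Omega)$. By Lemma \ref{normal}(1), the kernel of $\nu_0-\mu$ is $m(t,t',\Omega)$, where $m(t,t',\lambda)$ and all its derivatives in $t,t'$ decrease rapidly in $\lambda$, uniformly in $t,t'$. These operators stay bounded after multiplication by any powers of $A$ on both sides. So $\nu_0-\mu$ is smooth, by local elliptic regularity.

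That the ground state kernel $\mu$ is of Hadamard type is well known \cite{FNW,SV1}. The argument does not depend on the signature of the fiber metric, and we recall it. Let $(x,k;y,-l)\in WF(\mu)$. The field equations force each of $k,l$ to be null or zero. Invariance under time translations gives $k(\partial_t)=l(\partial_t)=:\tau$. Hence $\tau\ne0$. For $\phi\in C_c^\infty(\RR)$, the norm of $\int\phi(t)e^{-i\tau t}e^{it\Omega}dt=\hat\phi(\tau-\Omega)$ decreases rapidly as $\tau\to-\infty$, because $\Omega\geq1$. Testing $\mu$ on localized plane waves therefore excludes $\tau<0$. Now apply Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Sm=\Sm_1'\Sm_0\Sm_1^{-1}$ and $\R$ be as in the proof of Theorem \ref{T2}.

(1) The map $\R^\dagger$ is a linear bijection of $\Gamma_c(\E)$. It satisfies $(\R^\dagger f_1,\G\R^\dagger f_2)_g=(f_1,\G'f_2)_{g'}$ and maps $\N'\Gamma_c(\E)$ onto $\N\Gamma_c(\E)$. So it matches the defining relations of the two algebras.

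(2) Since $U$ preserves the pairings, \eqref{S0} and \eqref{nu0} give $(\Sm_0)_*\nu_0=\nu_0'$. By Lemmas \ref{elem} and \ref{ref}, $\nu_1=(\Sm_1)_*\nu_0$ and $\nu_1'=(\Sm_1')_*\nu_0'$ are exact elements of $\mathcal H(\N)$ and $\mathcal H(\N')$, and
\[
\nu_1\circ(\R^\dagger\otimes\R^\dagger)=\Sm_*\nu_1=\nu_1' .
\]
By Lemma \ref{unique}, any $\nu\in\mathcal H(\N)$ has the form $\nu_1+K$ with $K\in\Gamma(\E\boxtimes\E)=\Gamma(\E)\widehat\otimes\Gamma(\E)$. Since $\R$ is continuous on $\Gamma(\E)$, the bidistribution $K\circ(\R^\dagger\otimes\R^\dagger)$ has the smooth kernel $(\R\widehat\otimes\R)K$. Hence $\nu'-\nu_1'$ is smooth and $\nu'\in\mathcal H(\N')$. In particular, $\nu$ and $\nu'$ are bisolutions mod $C^\infty$. The converse follows by using $\R^{-1}$.

(3) The $m$-point functions of $\omega\circ\mathcal R$ are those of $\omega$ composed with $(\R^\dagger)^{\otimes m}$. So one state is quasifree exactly when the other is. Two-point functions satisfy the commutator identity, so the statement about Hadamard states follows from (2) and Theorem \ref{T2}(5).
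\end{proof}

\section{Conclusion and future outlook}\label{S6}

Theorems \ref{T2} and \ref{T3} settle the existence problem for M\o ller isomorphisms of normally hyperbolic fields on a fixed bundle. In particular, the CCR algebra together with its set of Hadamard states cannot distinguish paracausal classes. We leave two questions open.

\paragraph*{Non-compact Cauchy hypersurfaces.}
For $n\geq2$, Theorem \ref{T1}(1) reduces the paracausal relation to a question about the position of two hypersurfaces. We have answered that question only for compact $\Sigma$ and for $\Sigma\cong\RR^n$. Example \ref{ex}(2) shows that a general answer must involve winding at infinity as well as the isotopy class.

\paragraph*{Microlocal M\o ller operators.}
We do not claim that our operators move the singularities of individual solutions along a homeomorphism between the spaces of light rays. In general this is impossible. In Example \ref{ex}(3) these spaces are $Wh\times S^2$ and $\RR^3\times S^2$, and only the second is simply connected at infinity. It would be interesting to characterize the pairs that admit a M\o ller map given by a Fourier integral operator.

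\end{document}
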